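\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}^2}
\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}(\mathcal{H})}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sphere--concentrated NLS of any power]{Global well--posedness and scattering for the NLS equation with sphere--concentrated nonlinearity of any power: the axially symmetric case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three--dimensional defocusing NLS equation with the nonlinearity $|\psi|^{2\sigma}\psi$ concentrated on $\S$. For \emph{every} $\sigma>0$ we prove that axially symmetric data of any size generate global strong solutions, with bounds uniform in time. The flow extends to the symmetric energy space and is asymptotically complete. Global existence and scattering persist under small perturbations that break the symmetry. The problem is energy--supercritical for $\sigma>1$, also within the symmetric class. The main tool is an almost positivity property of the Helmholtz single layer operator.
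\end{abstract}

\maketitle

\section{Introduction}

NLS equations with concentrated nonlinearity describe media whose response is linear except on a thin defect. For a point defect the Cauchy problem has been studied in dimensions one, two and three \cite{AT,CCT,ADFT}, and large data scattering is known for the defocusing cubic equation on the line \cite{HKV}.

Finco, Tentarelli and Teta \cite{FTT} replaced the point by the unit sphere of $\R^3$, and considered
\begin{equation}\label{nls}
 i\partial_t\psi=-\Delta\psi+\beta|\psi|^{2\sigma}\psi\,\delta_{\S},\qquad \psi(0)=\psi_0 .
\end{equation}
They proved local well--posedness of strong solutions for $\sigma\geq1/2$. They obtained global solutions for small data and, in the defocusing case $\beta>0$, for $1/2\le\sigma<4/5$. They asked whether defocusing solutions are global for every power, and left scattering open. More recently Chen and Huang \cite{CH} treated the cubic equation on a line or a circle in $\R^2$, and on a sphere in any dimension for radial data. For radial data the energy controls the supremum of $\psi$ on the sphere.

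Without radial symmetry this control is lost. Near a point of $\S$ the equation has the scaling of its half--space analogue, which is energy--critical for $\sigma=1$ and energy--supercritical for $\sigma>1$. For the usual defocusing NLS equation, supercritical powers can produce blow--up even from smooth radial data, in high dimension \cite{MRRS} and also in $\R^3$ \cite{BCGS}.

Here we answer the question of \cite{FTT} affirmatively, for all $\sigma>0$, for axially symmetric data and for data close to them. We also construct the scattering theory in the symmetric energy space. We do not settle the question for arbitrary data.

\subsection{Setting and main results}

Throughout, $\beta>0$. Multiplying $\psi$ by a constant, we take $\beta=1$, and we set $\nu(z):=|z|^{2\sigma}z$. The trace $q:=\psi_{|\S}$ is called the \emph{charge}. The energy space, the mass and the energy are
\begin{gather*}
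 \E:=\{u\in H^1(\R^3):u_{|\S}\in L^{2\sigma+2}(\S)\},\\
 M[u]:=\|u\|_2^2,\qquad E[u]:=\|\nabla u\|_2^2+\tfrac1{\sigma+1}\|u_{|\S}\|_{2\sigma+2}^{2\sigma+2}.
\end{gather*}
We put
\[
 \h u:=-\Delta u+\nu(u_{|\S})\delta_{\S},\qquad \D:=\{u\in\E:\h u\in L^2(\R^3)\}.
\]
By Lemma \ref{lem-dom} this is the domain used in \cite{FTT}. A \emph{strong solution} on an interval $J$ is a function $\psi\in C^1(J,L^2(\R^3))$ with $\psi(t)\in\D$ and $i\partial_t\psi=\h\psi$ for all $t\in J$. We write $U_t:=e^{it\Delta}$.

Let $R_\varphi$ be the rotation by the angle $\varphi$ about the $x_3$--axis, and let $m\in\Z$. A function $u$ on $\R^3$ or on $\S$ is \emph{$m$--equivariant} if $u\circ R_\varphi=e^{im\varphi}u$ for all $\varphi$. Thus $m=0$ is axial symmetry, while $m\ne0$ allows a vortex on the axis. The corresponding subspaces of $\E$ and $H^1(\R^3)$ are $\E_m$ and $H^1_m$.

\begin{thm}[Global Well--Posedness]\label{main}
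Let $\sigma>0$, $m\in\Z$ and $A>0$. There exists $K=K(\sigma,m,A)$ with the following properties.
\begin{itemize}
\item[(i)] Every $\psi_0\in\D\cap\E_m$ with $M[\psi_0]+E[\psi_0]\le A$ generates a unique strong solution on $\R$. It is $m$--equivariant, conserves mass and energy, and satisfies
\begin{align}
 \sup_{t\in\R}\|\h\psi(t)\|_2&\le K\|\h\psi_0\|_2,\label{H2}\\
 \int_\R\int_{\S}|q|^{2\sigma+2}\,dS\,dt&\le K.\label{st}
\end{align}
\item[(ii)] Any two such solutions satisfy
\begin{equation}\label{lip}
 \sup_{t\in\R}\|\psi_1(t)-\psi_2(t)\|_2\le K\|\psi_1(0)-\psi_2(0)\|_2 .
\end{equation}
\end{itemize}
\end{thm}

\begin{thm}[Energy Space and Scattering]\label{main2}
Let $\sigma>0$ and $m\in\Z$.
\begin{itemize}
\item[(i)] The flow of Theorem \ref{main} has a unique extension to $\E_m$ satisfying \eqref{lip}. The extension is a group, and $(t,\psi_0)\mapsto\psi(t)$ is continuous from $\R\times\E_m$ to $\E_m$. Its trajectories solve \eqref{nls} in distributions, conserve mass and energy, and satisfy \eqref{st}.
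\item[(ii)] For every $\psi_0\in\E_m$ there exist $\psi_\pm\in H^1_m$ such that
\[
 \|\psi(t)-U_t\psi_\pm\|_{H^1(\R^3)}+\|q(t)\|_{2\sigma+2}\longrightarrow0\qquad\text{as }t\to\pm\infty .
\]
The maps $\psi_0\mapsto\psi_\pm$ are bijections of $\E_m$ onto $H^1_m$.
\end{itemize}
\end{thm}

\begin{thm}[Perturbations Without Symmetry]\label{main3}
Let $\sigma>0$, $m\in\Z$, $\psi_0\in\D\cap\E_m$ and $R>0$. There exists $\ep>0$ such that every $\phi_0\in\D$ with $\|\phi_0-\psi_0\|_2\le\ep$ and $\|\h\phi_0\|_2\le R$ generates a strong solution $\phi$ on $\R$. Moreover, $\sup_t\|\h\phi(t)\|_2<\infty$ and $\phi$ scatters in $H^1(\R^3)$ in both time directions.
\end{thm}

\begin{rem}
Axial symmetry does not make the problem subcritical. If $u\in C_0^\infty(\R^3)$ is axially symmetric, then so is $\lambda^{1/(2\sigma)}u(\lambda(x-e_3))$. These functions concentrate at the north pole at the scale of the equation. Their energy is $O(\lambda^{1/\sigma-1})$, which tends to zero as $\lambda\to\infty$ if $\sigma>1$.
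\end{rem}

Let us describe the proof. The charge solves $q+\Lambda\nu(q)=(U_t\psi_0)_{|\S}$, where $\Lambda$ acts at time frequency $k^2$ as the Helmholtz single layer operator $S(k)$. If the sphere were a plane, the numerical range of $\Lambda$ would lie in the first quadrant. The quantities $(z_1-z_2)\overline{(\nu(z_1)-\nu(z_2))}$ lie in a sector of half--opening less than $\pi/2$ about the positive axis. The two sets fit in a common half--plane, so the equation would be monotone for every $\sigma$.

On the sphere this fails at arbitrarily high frequency, because waves cross the ball and hit the sphere again. We show that the contribution of chords shorter than $k^{-1/3}$ is still coercive. For longer chords, either the midpoint region or one of the endpoints is far from the axis on the scale of the chord, and there a symmetric function cannot concentrate. The outcome is Proposition \ref{prop-pos}: the failure of positivity is small in $L^{r'}(\S)$ for every $r<\infty$. The energy then controls this error, whatever the power.

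Several ingredients have precedents. Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV} used the sign of the Duhamel quadratic form to bound a single solution of the point model on the line. Positivity of boundary operators is used for wave equations with monotone boundary conditions in \cite{BR}. The sector property of $\nu$ is familiar from the complex Ginzburg--Landau equation \cite{OY}. Obtaining regularity from time differences goes back to Kato \cite{K}. For high frequency bounds on $S(k)$ and its structure near glancing, see \cite{GS,G}.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec-basis} collects facts on spherical harmonics and on $S(k)$.
\item Section \ref{sec-prel} studies $\Lambda$, proves almost positivity, and describes $\D$.
\item Section \ref{sec-local} gives the local theory, for all $\sigma>0$ and without symmetry.
\item Sections \ref{sec-global}, \ref{sec-scat} and \ref{sec-pert} prove Theorems \ref{main}, \ref{main2} and \ref{main3}.
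\end{itemize}
Appendix \ref{app} proves the asymptotic formula \eqref{wkb}.

Scalar products are linear in the first entry, and $\langle z\rangle:=(1+|z|^2)^{1/2}$. Implicit constants may depend on $\sigma$ and $m$. The symmetry $\psi(t)\mapsto\overline{\psi(-t)}$, which exchanges $m$ and $-m$, allows us to consider positive times only.

\section{Basics of analysis on $\S$}\label{sec-basis}

\subsection{Spherical harmonics}
An $m$--equivariant $f\in L^2(\S)$ has the orthonormal expansion $f=\sum_{\ell\ge|m|}f_\ell Y_{\ell,m}$. We always write $\mu:=\ell+\frac12$, and $\rho(x):=(x_1^2+x_2^2)^{1/2}$ for the distance from the axis. We have
\begin{equation}\label{Y}
 |Y_{\ell,m}(x)|^2\le\mu,\qquad \rho(x)|Y_{\ell,m}(x)|^2\lesssim1 .
\end{equation}
The first bound follows from the addition theorem. For the second, recall that $2\pi|Y_{\ell,m}(x)|^2=(1-x_3^2)^{|m|}p_{\ell-|m|}(x_3)^2$, where $p_n$ are the orthonormal polynomials for the weight $(1-t^2)^{|m|}$. By \cite{EMN}, $(1-t^2)^{|m|+1/2}p_n(t)^2\le C(1+|m|)$ for all $n$ and all $t\in[-1,1]$. In particular, the Legendre polynomials satisfy
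\begin{equation}\label{P}
 |P_\ell(\cos\vartheta)|\lesssim(1+\mu\sin\vartheta)^{-1/2}.
\end{equation}

\subsection{The single layer operator and Bessel functions}
For $\Im k\ge0$ and $\alpha\in C^1([0,2])$, let $S_\alpha(k)$ be the operator on $L^2(\S)$ with kernel $\alpha(\xi)e^{ik\xi}/(4\pi\xi)$, where $\xi=|x-y|$. By the Funk--Hecke formula, it multiplies the harmonics of degree $\ell$ by
\[
 \frac12\int_0^2\alpha(\xi)e^{ik\xi}P_\ell(1-\xi^2/2)\,d\xi .
\]
Suppose that $\|\alpha\|_\infty+\|\alpha'\|_1\le1$. The integral is $O(\mu^{-1/2})$ by \eqref{P}. It is also $O(\mu/|k|)$, by one integration by parts, since the total variation of $P_\ell$ is at most $2\ell$. Hence, in general,
\begin{equation}\label{crude}
 \|S_\alpha(k)\|_{L^2\to L^2}\lesssim(\|\alpha\|_\infty+\|\alpha'\|_1)\langle k\rangle^{-1/3}.
\end{equation}

The single layer operator $S(k)$ corresponds to $\alpha\equiv1$. For $\Im k>0$, $S(k)f$ is the trace of $(-\Delta-k^2)^{-1}(f\delta_{\S})$. Its eigenvalues are \cite[\S10.60]{NIST}
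\begin{equation}\label{bessel}
 s_\ell(k)=\tfrac{i\pi}2J_\mu(k)H^{(1)}_\mu(k).
\end{equation}
Therefore, for $k>0$,
\begin{equation}\label{signs}
 \Im s_\ell(k)\ge0,\qquad |s_\ell(k)|^2=\tfrac\pi2|H^{(1)}_\mu(k)|^2\,\Im s_\ell(k),\qquad \Re s_\ell(k)\ge0\ \text{ if }k\le\mu .
\end{equation}
The last property holds because the Bessel functions of the first and second kind of order $\mu$ have opposite signs on $(0,\mu]$ \cite[\S10.21]{NIST}. For $\kappa\ge0$, monotonicity of the resolvent gives $0\le s_\ell(i\kappa)\le s_\ell(0)=1/(2\mu)$.

Away from the real axis, $s_\ell$ is close to the symbol for a plane.

\begin{lem}\label{lem-wkb}
Let $k\ge1$, $k^{1/3}\le\eta\le k$ and $\lambda:=k+i\eta$. Let $b_\ell:=\sqrt{\mu^2-\lambda^2}$, with $\Re b_\ell>0$. Then, with an absolute constant $C$,
\begin{equation}\label{wkb}
 |2b_\ell s_\ell(\lambda)-1|\le Ck\eta^{-3}\qquad\text{for all }\ell\ge0 .
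\end{equation}
\end{lem}

\section{Preliminary results}\label{sec-prel}

\subsection{Properties of the operator $\Lambda$}
Let $\widehat g(\tau):=(2\pi)^{-1/2}\int e^{i\tau t}g(t)\,dt$. For $\Im z\geq0$, take $\sqrt z$ in the closed first quadrant. We define $\Lambda$ on $L^2(\R\times\S)$ by
\[
 \widehat{\Lambda g}(\tau):=S(\sqrt\tau)\widehat g(\tau).
\]
It differs by a factor $i$ from the operator with the same name in \cite{FTT}. The symbol extends holomorphically to the upper half--plane, where it is $O(\langle z\rangle^{-1/6})$ by \eqref{crude}. So $\Lambda$ is bounded and causal, and its norm on $e^{ct}L^2(\R\times\S)$ is $O(c^{-1/6})$ for $c>0$. Taking $c=1/|J|$, we find, for $g$ supported in an interval $J$,
\begin{equation}\label{short}
 \|\Lambda g\|_{L^2(J\times\S)}\lesssim\min\{1,|J|^{1/6}\}\|g\|_2 .
\end{equation}

For $g$ with compact support in time, set $\Phi g:=\int U_{-t}(g(t)\delta_{\S})\,dt$. Let $\mathcal F$ be the unitary Fourier transform of $\R^3$. For $\omega\in\S$ we have $\mathcal F\Phi g(k\omega)=\sqrt{2\pi}\,\mathcal F(\widehat g(k^2)\delta_{\S})(k\omega)$. Since $\int_{\S}e^{ik\omega\cdot x}\,d\omega=4\pi\sin(k|x|)/(k|x|)$, integration in polar coordinates gives
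\begin{equation}\label{Phi}
 \|\Phi g\|_2^2=2\Im\langle\Lambda g,g\rangle .
\end{equation}
Thus $\Phi$ extends to a bounded operator from $L^2(\R\times\S)$ to $L^2(\R^3)$. For $u\in H^1(\R^3)$, its adjoint is $\Phi^*u=(U_tu)_{|\S}$.

\begin{lem}\label{lem-lin}
Let $g\in L^2(\R\times\S)$ be supported in $[0,T]$. Let $w\in C([0,T],H^1(\R^3))$ solve $i\partial_tw=-\Delta w+g\delta_{\S}$, and let $p:=w_{|\S}$. Then, on $[0,T]$,
\begin{equation}\label{duh}
 w(t)=U_t\big(w(0)-i\Phi(\mathbf 1_{[0,t]}g)\big),\qquad p=\Phi^*w(0)-\Lambda g .
\end{equation}
Consequently,
\begin{equation}\label{pair}
 \langle p,g\rangle+\langle\Lambda g,g\rangle=\langle w(0),\Phi g\rangle .
\end{equation}
\end{lem}

\begin{proof}
The first formula is Duhamel's. For the second, we may subtract $U_tw(0)$ and so assume $w(0)=0$. Define $w$ for all $t\in\R$ by $w(t)=-iU_t\Phi(\mathbf 1_{(-\infty,t]}g)$.

If $g$ is smooth in time, then $w$ and $\partial_tw$ are bounded in $L^2$, and the equation shows that $w$ is bounded in $H^1$. For $\Im z>0$ we get $\widehat w(z)=-(-\Delta-z)^{-1}(\widehat g(z)\delta_{\S})$, so the trace of $w$ is $-\Lambda g$. In general, convolve in time with a mollifier supported in $(0,\infty)$, and pass to the limit using $w\in C((-\infty,T],H^1)$.
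\end{proof}

\subsection{Almost positivity}
The following is the central estimate of the paper.

\begin{prop}\label{prop-pos}
Let $m\in\Z$, $2\le r<\infty$, $0<a\le1$ and $0<\gamma\le1/(3r^2)$. There exists $C$ such that, for all $\tau\in\R$ and all $m$--equivariant $f\in L^2(\S)$,
\begin{equation}\label{pos}
 \Re\langle S(\sqrt\tau)f,f\rangle+a\Im\langle S(\sqrt\tau)f,f\rangle\ge-C\langle\tau\rangle^{-\gamma}\|f\|_{r'}^2 ,
\end{equation}
where $1/r+1/r'=1$.
\end{prop}

\begin{proof}
For $\tau\le0$ the left side is nonnegative. Let $\tau=k^2>0$. If $k\le k_0$, then by \eqref{signs} only the finitely many modes with $\mu<k_0$ can give a negative contribution. For these, $|s_\ell||f_\ell|^2\lesssim k_0\|f\|_1^2$. So we may assume $k\ge k_0$, with $k_0$ as large as needed.

\emph{Step (i): the coercive part.} Let $\eta:=Lk^{1/3}$ with $L\ge1$, and take $k_0$ so large that $\eta\le k$. Let $\lambda$ and $b_\ell$ be as in Lemma \ref{lem-wkb}, and put
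\[
 \|f\|_b^2:=\sum_\ell|b_\ell|^{-1}|f_\ell|^2 .
\]
Since $\Im b_\ell^2<0$, the number $1/b_\ell$ lies in the first quadrant. Hence $\Re b_\ell^{-1}+a\Im b_\ell^{-1}\ge a|b_\ell|^{-1}$. By \eqref{wkb} we can fix $L=L(a)$ so that
\begin{equation}\label{coer}
 \Re\langle S(\lambda)f,f\rangle+a\Im\langle S(\lambda)f,f\rangle\ge\tfrac a4\|f\|_b^2 .
\end{equation}
It remains to prove that $T:=S(k)-S(\lambda)$ satisfies
\begin{equation}\label{goal}
 |\langle Tf,f\rangle|\le\tfrac a4\|f\|_b^2+Ck^{-2/(3r^2)}\|f\|_{r'}^2 .
\end{equation}
We will use the bound $|b_\ell|^2\lesssim|\mu^2-k^2|+k\eta$.

\emph{Step (ii): decomposition by chord length.} We have $T=S_\alpha(k)$ with $\alpha(\xi)=1-e^{-\eta\xi}$. Choose $\chi\in C_0^\infty((\frac12,2))$, $\chi\geq0$, with $\sum_{\theta\in2^{\Z}}\chi(\xi/\theta)=1$ for $\xi>0$. Let $\theta_1$ be the largest dyadic number not exceeding $k^{-1/(3r)}$. We may assume $k^{-1/3}\le\theta_1\le1/8$. Write
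\[
 T=T_*+\sum_{\theta\le\theta_1}T_\theta ,
\]
where $T_\theta$ has the amplitude $\alpha(\xi)\chi(\xi/\theta)$. Let $e_{\theta,\ell}$ be the eigenvalues of $T_\theta$, and let $\kappa_\theta(\xi)$ be its kernel.

The operator $\mathcal A:=-\Delta_{\S}+\frac14-k^2$ has the eigenvalues $\mu^2-k^2$. On functions of $\xi$ alone, $\Delta_{\S}=(1-\frac{\xi^2}4)\partial_\xi^2+(\frac1\xi-\frac{3\xi}4)\partial_\xi$. Hence
\[
 e^{-ik\xi}\mathcal A(e^{ik\xi}v)=-\Big(1-\frac{\xi^2}4\Big)(v''+2ikv')-\Big(\frac1\xi-\frac{3\xi}4\Big)(v'+ikv)+\frac{1-k^2\xi^2}4\,v .
\]
Set
\[
 \Omega_\theta:=k^2\theta^2+k\theta^{-1}+\theta^{-2},\qquad\omega_{\theta,\ell}:=1+|\mu^2-k^2|/\Omega_\theta .
\]
The $j$-th derivative of the amplitude of $T_\theta$ is $O(\min\{1,\eta\theta\}\theta^{-j})$. By induction,
\[
 |\mathcal A^j\kappa_\theta|\lesssim_j\min\{1,\eta\theta\}\,\theta^{-1}\Omega_\theta^j ,
\]
and this function is supported in $\theta/2\le\xi\le2\theta$. The Funk--Hecke formula with \eqref{P}, and Parseval's identity, give respectively
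\begin{gather}
 |e_{\theta,\ell}|\lesssim\eta\theta^2(1+\mu\theta)^{-1/2}\omega_{\theta,\ell}^{-1},\label{ptw}\\
 \sum_\ell\mu\,|e_{\theta,\ell}|^2\omega_{\theta,\ell}^{\,j}\lesssim_j1\qquad(j\ge0).\label{pars}
\end{gather}
The constants here do not depend on $L$.

\emph{Step (iii): short chords.} Let $0<\ep\le1$ and $\theta\le\ep/\eta$. Then $k\theta^3\le1$ and $k\eta\le k/\theta$. So $\Omega_\theta\approx\theta^{-2}(1+k\theta)$ and $|b_\ell|^2\lesssim\Omega_\theta\omega_{\theta,\ell}$. By \eqref{ptw},
\[
 |b_\ell||e_{\theta,\ell}|\lesssim\eta\theta\,\Big(\frac{1+k\theta}{(1+\mu\theta)\,\omega_{\theta,\ell}}\Big)^{1/2}\lesssim\eta\theta .
\]
The last inequality is clear if $\mu\ge k/2$. If $\mu<k/2$, it holds because $\omega_{\theta,\ell}\gtrsim1+k^2\theta^2/(1+k\theta)\gtrsim1+k\theta$. Summing over $\theta$, we can fix $\ep=\ep(a)$ so that
\begin{equation}\label{shortc}
 \sum_{\theta\le\ep/\eta}|\langle T_\theta f,f\rangle|\le\tfrac a8\|f\|_b^2 .
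\end{equation}
From now on constants may depend on $L$, $\ep$ and $r$.

\emph{Step (iv): intermediate chords.} Let $\ep/\eta<\theta\le\theta_1$. Now $k\theta^3\gtrsim1$. Hence $\Omega_\theta\approx k^2\theta^2$ and $k\eta\lesssim k^2\theta^2$, which give $|b_\ell|\lesssim k\theta\,\omega_{\theta,\ell}^{1/2}$. If $\mu<k/2$, then $\omega_{\theta,\ell}\gtrsim\theta^{-2}\ge k^{2/(3r)}$. So $k\lesssim\mu\,\omega_{\theta,\ell}^{2r}$ for every $\ell$, and \eqref{pars} yields
\[
 \sum_\ell|e_{\theta,\ell}|^2\omega_{\theta,\ell}^2\lesssim k^{-1}.
\]
Also $\sum_\ell\omega_{\theta,\ell}^{-2}\lesssim1+\Omega_\theta/k\lesssim k\theta^2$, because $|\mu^2-k^2|\ge k|\mu-k|$. By these bounds and the Cauchy--Schwarz inequality,
\begin{equation}\label{trace}
 \sum_\ell\big(|b_\ell||e_{\theta,\ell}|^2+|e_{\theta,\ell}|\big)\lesssim\theta .
\end{equation}

Let $g:=\mathbf 1_{\{\rho\ge\theta/8\}}f$, which is again $m$--equivariant. The function $f-g$ is supported in two polar caps. Each has diameter at most $\theta/4$, and their distance exceeds $2\theta$. Thus $\langle T_\theta(f-g),f-g\rangle=0$, that is,
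\begin{equation}\label{split}
 \langle T_\theta f,f\rangle=\langle T_\theta g,f\rangle+\langle T_\theta f,g\rangle-\langle T_\theta g,g\rangle .
\end{equation}
By \eqref{Y}, $|Y_{\ell,m}|^2\lesssim\theta^{-1}$ on $\{\rho\ge\theta/8\}$. Since $\|Y_{\ell,m}\|_2=1$, H\"older's inequality gives
\[
 |g_\ell|^2\le\|\mathbf 1_{\{\rho\ge\theta/8\}}Y_{\ell,m}\|_r^2\|f\|_{r'}^2\lesssim\theta^{-1+2/r}\|f\|_{r'}^2 .
\]
Combining this with \eqref{trace} and \eqref{split}, we obtain
\begin{align*}
 |\langle T_\theta f,f\rangle|&\le2\Big(\sum_\ell|b_\ell||e_{\theta,\ell}|^2|g_\ell|^2\Big)^{1/2}\|f\|_b+\sum_\ell|e_{\theta,\ell}||g_\ell|^2\\
 &\lesssim\theta^{1/r}\|f\|_{r'}\|f\|_b+\theta^{2/r}\|f\|_{r'}^2 .
\end{align*}
The dyadic sum is geometric, and therefore
\begin{equation}\label{midc}
 \sum_{\ep/\eta<\theta\le\theta_1}|\langle T_\theta f,f\rangle|\le\tfrac a8\|f\|_b^2+C\theta_1^{2/r}\|f\|_{r'}^2 .
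\end{equation}

\emph{Step (v): long chords.} The amplitude of $T_*$ vanishes for $\xi\le\theta_1$. Its supremum and its total variation are bounded uniformly in $k$. So $\|T_*\|_{L^1\to L^\infty}\lesssim\theta_1^{-1}$, while $\|T_*\|_{L^2\to L^2}\lesssim k^{-1/3}$ by \eqref{crude}. By the Riesz--Thorin theorem,
\[
 \|T_*\|_{L^{r'}\to L^r}\lesssim\theta_1^{-1}k^{-2/(3r)}\lesssim k^{-1/(3r)}\le k^{-2/(3r^2)}.
\]
Together with \eqref{shortc} and \eqref{midc}, this proves \eqref{goal}.
\end{proof}

\subsection{Regularity of the trace of functions in $\D$}
For $n\in(0,\infty]$, let $\nu_n(z):=\min\{|z|,n\}^{2\sigma}z$, so that $\nu_\infty=\nu$.

\begin{lem}\label{lem-dom}
Let $u\in H^1(\R^3)$ have trace $q$, with $\nu_n(q)\in L^1(\S)$. Suppose that $h:=(1-\Delta)u+\nu_n(q)\delta_{\S}$ belongs to $L^2(\R^3)$. Then
\begin{equation}\label{infty}
 \|q\|_\infty\le\|u\|_\infty\le\|h\|_2 ,
\end{equation}
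and
\begin{equation}\label{reg}
 \|u\|_{H^{5/4}(\R^3)}+\|q\|_{H^{3/2}(\S)}\lesssim\|h\|_2+\|h\|_2^{2\sigma+1}.
\end{equation}
\end{lem}

\begin{proof}
Let $u_\ep:=(|u|^2+\ep^2)^{1/2}$ and $0\le\chi\in C_0^\infty(\R^3)$. We test the equation with $\chi u/u_\ep$, which is allowed by mollification since this function is in $H^1\cap L^\infty$. In the real part, the surface term is nonnegative, and so is $\Re\big(\nabla u\cdot\nabla(\bar u/u_\ep)\big)$. Letting $\ep\to0$, we obtain $(1-\Delta)|u|\le|h|$. The kernel of $(1-\Delta)^{-1}$ is positive and has $L^2$--norm less than one, which gives \eqref{infty}.

Testing with $u$ gives $\|u\|_{H^1}\le\|h\|_2$. Since $\nu_n$ is Lipschitz on the range of $q$, we get $\|\nu_n(q)\|_{H^{1/2}}\lesssim\|q\|_\infty^{2\sigma}\|q\|_{H^{1/2}}\lesssim\|h\|_2^{2\sigma+1}$. Finally,
\[
 u=(1-\Delta)^{-1}h-(1-\Delta)^{-1}(\nu_n(q)\delta_{\S}),\qquad q=\big((1-\Delta)^{-1}h\big)_{|\S}-S(i)\nu_n(q).
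\]
Multiplication by $\delta_{\S}$ maps $L^2(\S)$ to $H^{-3/4}(\R^3)$, and $0\le s_\ell(i)\le1/(2\mu)$. This proves \eqref{reg}.
\end{proof}

We combine \eqref{reg} with the inequalities $\|p\|_\infty\lesssim\|p\|_2^{1/4}\|p\|_{H^{3/2}}^{3/4}$ on $\S$ and $\|w_{|\S}\|_2^2\lesssim\|w\|_2\|w\|_{H^1}$. If $u_1,u_2\in\D$ and $\|u_j\|_2+\|\h u_j\|_2\le R$, it follows that
\begin{equation}\label{holder}
 \|(u_1-u_2)_{|\S}\|_\infty\le C_R\|u_1-u_2\|_2^{1/8}.
\end{equation}

\section{Local well--posedness and conservation laws}\label{sec-local}

No symmetry is assumed in this section. For $z_1,z_2\in\mathbb C$, let
\[
 V(z_1,z_2):=\int_0^1|z_2+t(z_1-z_2)|^{2\sigma}dt\le|z_1|^{2\sigma}+|z_2|^{2\sigma}.
\]
The real differential of $\nu$ satisfies $\Re(\bar\zeta\,d\nu(z)\zeta)\ge|z|^{2\sigma}|\zeta|^2$ and $|d\nu(z)\zeta|\le(2\sigma+1)|z|^{2\sigma}|\zeta|$. Hence, with $p=z_1-z_2$, $g=\nu(z_1)-\nu(z_2)$ and $V=V(z_1,z_2)$,
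\begin{equation}\label{sector}
 \Re(p\bar g)\ge V|p|^2,\qquad|g|\le(2\sigma+1)V|p|,\qquad\big||z_1|^{\sigma+1}-|z_2|^{\sigma+1}\big|^2\lesssim V|p|^2 .
\end{equation}

Let $\psi$ be a strong solution. By \eqref{holder}, $q$ is continuous in time with values in $L^\infty(\S)$. The equation then shows that $\psi$ is continuous with values in $H^1$. The mass is conserved because $\langle\h\psi,\psi\rangle$ is real. By convexity of $E$,
\[
 2\Re\langle\h\psi(t),\psi(t')-\psi(t)\rangle\le E[\psi(t')]-E[\psi(t)]\le2\Re\langle\h\psi(t'),\psi(t')-\psi(t)\rangle .
\]
So $E[\psi(t)]$ is differentiable, with derivative $2\Re\langle\h\psi,-i\h\psi\rangle=0$, and the energy is conserved too.

Given two strong solutions $\psi_1,\psi_2$ on $J=[t_0,t_1]$, we use the notation
\begin{equation}\label{diff}
 w:=\psi_1-\psi_2,\quad p:=q_1-q_2,\quad g:=\mathbf 1_J(\nu(q_1)-\nu(q_2)),\quad V:=V(q_1,q_2).
\end{equation}
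After a time translation, Lemma \ref{lem-lin} applies to $w$.

\begin{lem}\label{lem-bdd}
There exists $c_0>0$ such that, if $|q_1|,|q_2|\le B$ on $J\times\S$ and $B^{2\sigma}\min\{1,|J|^{1/6}\}\le c_0$, then
\[
 \sup_{t\in J}\|w(t)\|_2+\|p\|_{L^2(J\times\S)}\le C_B\|w(t_0)\|_2 .
\]
\end{lem}

\begin{proof}
We have $|g|\lesssim B^{2\sigma}|p|$. If $c_0$ is small, \eqref{short} and the second formula in \eqref{duh} give $\|p\|_2\le C\|w(t_0)\|_2+\frac12\|p\|_2$. The first formula in \eqref{duh} then bounds $w$.
\end{proof}

\begin{prop}\label{prop-local}
Let $\sigma>0$ and $\psi_0\in\D$. There is a unique maximal strong solution on an interval $[0,T^*)$. It is $m$--equivariant if $\psi_0$ is. If $T^*<\infty$, then $\sup_{t<T^*}\|\h\psi(t)\|_2=\infty$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem-bdd}. Let $q_0$ be the trace of $\psi_0$, let $h:=\h\psi_0$, and fix a finite $n>\|\psi_0\|_2+\|h\|_2$. By \eqref{infty}, $\nu_n(q_0)=\nu(q_0)$.

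\emph{Step (i): the truncated problem.} Put
\[
 \Gamma(p):=\nu_n(q_0+p)-\nu_n(q_0),\qquad F(t):=-i\mathbf 1_{\{t>0\}}\int_0^t(\Phi^*h)(s)\,ds .
\]
The map $\Gamma$ is globally Lipschitz and $\Gamma(0)=0$. For $c$ large, $\Lambda\Gamma$ has Lipschitz constant at most $1/2$ on $e^{ct}L^2(\R\times\S)$. Hence $p=F-\Lambda\Gamma(p)$ has a unique solution in this space, and it vanishes for $t<0$. Since $\Lambda\Gamma$ commutes with time translations, the difference quotients of $p$ are bounded by twice those of $F$. So $p$ and $g:=\Gamma(p)$ belong to $H^1_{\rm loc}(\R,L^2(\S))$.

Define $\psi^n:=\psi_0+w_1+w_2$, where
\[
 w_1(t):=-i\int_0^tU_{t-s}(g(s)\delta_{\S})\,ds,\qquad w_2(t):=-i\int_0^tU_sh\,ds .
\]
The derivative $\partial_tw_1$ is given by the same formula with $\partial_sg$ in place of $g$. As $\Phi$ is bounded, $w_1\in C^1([0,\infty),L^2)$. The equation $i\partial_tw_1=-\Delta w_1+g\delta_{\S}$ then gives $w_1\in C([0,\infty),H^1)$. By Lemma \ref{lem-lin} and causality, its trace is $-\Lambda g$. The function $w_2$ is $C^1$ in $L^2$, is continuous in $H^2$, solves $i\partial_tw_2=-\Delta w_2+h$, and has trace $F$. Therefore $\psi^n$ has trace $q^n=q_0+p$, and
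\[
 i\partial_t\psi^n=-\Delta\psi^n+\nu_n(q^n)\delta_{\S}\qquad\text{on }[0,\infty).
\]
The construction preserves equivariance.

\emph{Step (ii): removing the truncation.} The function $y_n:=\|\psi^n\|_2+\|\partial_t\psi^n\|_2$ is continuous, and $y_n(0)<n$. By \eqref{infty}, $\|q^n\|_\infty\le y_n$. So $\psi^n$ is a strong solution as long as $y_n\le n$, which gives local existence. Suppose that the maximal solution satisfies $\|\psi\|_2+\|\h\psi\|_2\le B$ on $[0,T^*)$, and take $n>B$. By uniqueness, $y_n$ can never reach $n$. Hence $T^*=\infty$.
\end{proof}

\section{Global well--posedness: proof of Theorem \ref{main}}\label{sec-global}

In this section all solutions are strong and $m$--equivariant, with $M+E\le A$. Let $r:=2\sigma+2$. Fix $\gamma\in(0,1/(3r^2)]$ so small that
\[
 \varkappa:=\frac{2\sigma}{(\sigma+1)\gamma}>2 .
\]
For a solution on a compact interval $J$, set $W:=|q|^{\sigma+1}$ and
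\[
 Z(J):=\int_J\int_{\S}W^2\,dS\,dt,\qquad X(J):=\int_{\S}\Big(\int_JW^\varkappa\,dt\Big)^{2/\varkappa}dS .
\]
Since $q$ is bounded, these quantities are finite and continuous in the endpoints of $J$. We show in turn that smallness of $X$ gives a Lipschitz estimate, that smallness of $Z$ gives smallness of $X$, and that $Z$ is bounded.

\subsection{The difference of two solutions}

\begin{lem}\label{lem-lip}
There exist $\ep_0,C_0>0$, depending only on $\sigma$ and $m$, with the following property. If $\psi_1$ and $\psi_2$ both satisfy $X(J)\le\ep_0$ on $J=[t_0,t_1]$, then, in the notation \eqref{diff},
\[
 \sup_{t\in J}\|w(t)\|_2^2+\int_J\int_{\S}V|p|^2\,dS\,dt\le C_0\|w(t_0)\|_2^2 .
\]
\end{lem}

\begin{proof}
We may take $t_0=0$. Let $G$ denote the double integral, and let $a:=1/(4\sigma+2)$. By \eqref{sector},
\[
 \Re\langle p,g\rangle+a\Im\langle p,g\rangle\ge\tfrac12G .
\]
Apply Proposition \ref{prop-pos}, with $a/2$ in place of $a$, to $\widehat g(\tau)$. Together with \eqref{Phi}, it gives
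\[
 \Re\langle\Lambda g,g\rangle+a\Im\langle\Lambda g,g\rangle\ge\tfrac a4\|\Phi g\|_2^2-C\mathcal N,\qquad\mathcal N:=\int_\R\langle\tau\rangle^{-\gamma}\|\widehat g(\tau)\|_{r'}^2\,d\tau .
\]
Adding these inequalities and using \eqref{pair}, we find
\begin{equation}\label{key}
 \tfrac12G+\tfrac a4\|\Phi g\|_2^2\le2\|w(0)\|_2\|\Phi g\|_2+C\mathcal N .
\end{equation}
To bound $\mathcal N$ we use Minkowski's inequality (as $r'\le2$) and the embedding $L^{2/(1+\gamma)}(\R)\subset H^{-\gamma/2}(\R)$. We then apply H\"older's inequality to $|g|\lesssim V^{1/2}\cdot V^{1/2}|p|$. Since $\frac1{r'}=\frac12+\frac\sigma{2\sigma+2}$, the result is
\[
 \mathcal N\lesssim\|g\|_{L^{r'}_xL^{2/(1+\gamma)}_t}^2\lesssim\|V\|_{L^{(\sigma+1)/\sigma}_xL^{1/\gamma}_t(J)}\,G\lesssim\ep_0^{\sigma/(\sigma+1)}G .
\]
For $\ep_0$ small, \eqref{key} yields $G+\|\Phi g\|_2^2\lesssim\|w(0)\|_2^2$. By \eqref{duh} this bounds $w(t_1)$. The same argument on subintervals bounds $w(t)$ for all $t\in J$.
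\end{proof}

\subsection{Estimates from the energy}
Let $\psi$ be a solution on $J=[t_0,t_1]$, let $0<h<|J|$, and put $\phi:=\psi(t_0+h)-\psi(t_0)$. H\"older's inequality and conservation of energy give
\[
 |\langle\h\psi(t),\phi\rangle|\le\|\nabla\psi(t)\|_2\|\nabla\phi\|_2+\|q(t)\|_r^{r-1}\|\phi_{|\S}\|_r\lesssim A .
\]
Integrating over $[t_0,t_0+h]$, we get $\|\phi\|_2^2\lesssim Ah$. If $X(J)\le\ep_0$, we can apply Lemma \ref{lem-lip} to $\psi(\cdot+h)$ and $\psi$ on $[t_0,t_1-h]$. With $V_h:=V(q(\cdot+h),q)$, this gives
\begin{equation}\label{Gh}
 \int_{t_0}^{t_1-h}\int_{\S}V_h\,|q(t+h)-q(t)|^2\,dS\,dt\lesssim Ah .
\end{equation}

\begin{lem}\label{lem-X}
There exists $\zeta=\zeta(\sigma,m,A)>0$ such that $Z(J)\le\zeta$ implies $X(J)\le\ep_0$.
\end{lem}

\begin{proof}
Suppose first that $X(J)\le\ep_0$, and let $\widetilde W:=\mathbf 1_JW$. For every $h>0$,
\[
 \|\widetilde W(\cdot+h)-\widetilde W\|_{L^2(\R\times\S)}^2\lesssim\min\{Ah,Z(J)\}.
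\]
The bound by $Z(J)$ is trivial. For the other, use \eqref{sector} and \eqref{Gh} when $t$ and $t+h$ are both in $J$. The remaining relevant times have measure at most $2h$, and there we use $\|W(t)\|_2^2\lesssim A$.

Let $s:=\frac12-\frac1\varkappa\in(0,\frac12)$. Apply the Sobolev inequality $\dot H^s(\R)\subset L^\varkappa(\R)$ at each point of $\S$, and integrate over $\S$. We obtain
\[
 X(J)\lesssim\int_0^\infty h^{-1-2s}\min\{Ah,Z(J)\}\,dh\lesssim A^{2s}Z(J)^{1-2s}.
\]
So, if $\zeta$ is small and $Z(J)\le\zeta$, the bound $X([t_0,t])\le\ep_0$ improves to $X([t_0,t])\le\ep_0/2$ for any $t\in J$. The claim follows by continuity in $t$.
\end{proof}

\begin{lem}\label{lem-Z}
Every solution on $[0,T]$ satisfies $Z([0,T])\le C_A$, with $C_A$ independent of $T$.
\end{lem}

\begin{proof}
Let $Z:=Z([0,T])$ and $f:=\mathbf 1_{[0,T]}\nu(q)$. By \eqref{duh} and conservation of mass, $\|\Phi f\|_2\le2\sqrt A$. Hence $\Im\langle\Lambda f,f\rangle\le2A$ by \eqref{Phi}. Since $\langle q,f\rangle=Z$, the identity \eqref{pair} and the signs in \eqref{signs} give
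\begin{equation}\label{Zid}
 Z\le2A-\Re\langle\Lambda f,f\rangle\le2A+\int_{1/4}^\infty\sum_{\mu<\sqrt\tau}|s_\ell(\sqrt\tau)||\widehat f_\ell(\tau)|^2\,d\tau .
\end{equation}
We split the integral at $\tau=R^2$, with $R\geq1$ to be chosen.

\emph{Step (i): low frequencies.} For $1/4\le\tau\le R^2$ and $\mu<R$, \eqref{signs} gives $|s_\ell|\le C_R(\Im s_\ell)^{1/2}$. By the Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{Y}, this part is at most
\[
 C_R\big(\Im\langle\Lambda f,f\rangle\big)^{1/2}\|f\|_{L^2_tL^1_x}\le C_{A,R}Z^{1/2}.
\]
Here we used $\|f(t)\|_1^2\le\||q(t)|^{2\sigma}\|_1\|W(t)\|_2^2$ and the energy bound.

\emph{Step (ii): high frequencies.} Divide $[0,T]$ into at most $1+Z/\zeta$ intervals $J$ with $Z(J)\le\zeta$. By Lemma \ref{lem-X}, \eqref{Gh} holds on each of them. If $[t,t+h]$ lies in one interval, then
\[
 \|f(t+h)-f(t)\|_1^2\lesssim\|V_h(t)\|_1\int_{\S}V_h|q(t+h)-q(t)|^2\,dS,\qquad\|V_h(t)\|_1\le C_A .
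\]
The times $t$ for which $[t,t+h]$ contains an endpoint have measure at most $(2+Z/\zeta)h$. For these we use $\|f(t)\|_1\le C_A$. Altogether,
\[
 \|f(\cdot+h)-f\|_{L^2_tL^1_x}^2\le C_A(1+Z)h\qquad\text{for all }h>0 .
\]
Take $h=N^{-2}$ with $N\ge1$. On $[N^2,4N^2]$ we have $|e^{-i\tau h}-1|\gtrsim1$. By Plancherel's theorem and \eqref{Y},
\[
 \int_{N^2}^{4N^2}|\widehat f_\ell(\tau)|^2\,d\tau\le C_A\,\mu\,(1+Z)N^{-2}.
\]
Now $\sum_{\mu<2N}\mu\lesssim N^2$, and $|s_\ell|\lesssim N^{-1/3}$ on this range by \eqref{crude}. So the range $[N^2,4N^2]$ contributes at most $C_AN^{-1/3}(1+Z)$ to \eqref{Zid}.

Summing over $N=2^jR$, $j\ge0$, we arrive at
\[
 Z\le2A+C_{A,R}Z^{1/2}+C_AR^{-1/3}(1+Z).
\]
Choosing $R=R(A)$ large proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi_1,\psi_2$ be solutions on $[0,T]$. By Lemma \ref{lem-Z}, we can divide $[0,T]$ into at most $1+2C_A/\zeta$ intervals on which both satisfy $Z(J)\le\zeta$. Lemmas \ref{lem-X} and \ref{lem-lip}, applied on each interval, give \eqref{lip} on $[0,T]$ with $K$ independent of $T$.

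Now let $\psi$ be the maximal solution of Proposition \ref{prop-local}. Apply this bound to $\psi(\cdot+h)$ and $\psi$, divide by $h$, and let $h\to0$. We obtain $\|\h\psi(t)\|_2\le K\|\h\psi_0\|_2$ on $[0,T^*)$. Hence $T^*=\infty$ and \eqref{H2} holds. The bound \eqref{st} follows from Lemma \ref{lem-Z}.
\end{proof}

\section{Energy space and scattering: proof of Theorem \ref{main2}}\label{sec-scat}

\begin{proof}[Proof of item \emph{(i)}]
For $u\in\E_m$ and $\ep>0$, let $u_\ep$ minimize the strictly convex, coercive functional $v\mapsto\|v-u\|_2^2+\ep E[v]$ on $\E$. The minimizer is unique, hence $m$--equivariant. It solves $u_\ep+\ep\h u_\ep=u$, so $u_\ep\in\D$ and $M[u_\ep]\le M[u]$. Comparison with $v=u$ gives $E[u_\ep]\le E[u]$ and $\|u_\ep-u\|_2^2\le\ep E[u]$.

By \eqref{lip}, the solutions with data $u_\ep$ converge in $L^2(\R^3)$, uniformly in $t\in\R$, to a function $\psi$. The same limit is obtained from any sequence in $\D\cap\E_m$ with bounded energies that converges to $u$ in $L^2$. This defines the extension, shows that it is unique, and gives the group property, \eqref{lip} and conservation of mass.

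The charges converge in $L^2(\S)$, uniformly in time, and are bounded in $L^{2\sigma+2}(\S)$. So the nonlinear terms converge in $L^1(\S)$, and $\psi$ solves \eqref{nls}. Fatou's lemma gives \eqref{st}. Weak lower semicontinuity gives $E[\psi(t)]\le E[u]$. The group property gives the reverse inequality.

Finally, let $(t_j,u_j)\to(t,u)$ in $\R\times\E_m$. The corresponding values $\psi_j(t_j)$ converge to $\psi(t)$ in $L^2$, and their energies converge too. Each of the two terms of $E$ is weakly lower semicontinuous, so each converges. Uniform convexity of $L^2$ and $L^{2\sigma+2}$ gives convergence in $\E$.
\end{proof}

\begin{proof}[Proof of item \emph{(ii)}]
\emph{Step (i): scattering in $L^2$.} For data in $\D\cap\E_m$, the charge is bounded on $\R\times\S$ by \eqref{H2} and \eqref{infty}. Hence $\nu(q)\in L^2(\R\times\S)$ by \eqref{st}. By \eqref{duh} and the boundedness of $\Phi$, $U_{-t}\psi(t)$ converges in $L^2$ as $t\to+\infty$. Uniform approximation extends this to all data in $\E_m$. The limit $\psi_+$ lies in $H^1_m$ by the energy bound. Applying \eqref{lip} backwards from time $t$, and letting $t\to+\infty$, we get
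\begin{equation}\label{back}
 \|\psi_1(0)-\psi_2(0)\|_2\le K\|\psi_{1,+}-\psi_{2,+}\|_2 .
\end{equation}
In particular, $\psi_0\mapsto\psi_+$ is injective.

\emph{Step (ii): the wave operator.} We claim that every $\phi\in H^1_m$ equals $\psi_+$ for some solution with $E[\psi_0]\le\|\nabla\phi\|_2^2$.

Suppose first that $\phi$ is a Schwartz function, so that $\|U_t\phi\|_\infty\lesssim t^{-3/2}$. Let $\psi^T$ be the solution with $\psi^T(T)=U_T\phi$. Its energy tends to $\|\nabla\phi\|_2^2$ as $T\to\infty$. The equation gives $\frac d{dt}\langle\psi^T,U_t\phi\rangle=-i\langle\nu(q^T),U_t\phi\rangle_{L^2(\S)}$. By conservation of mass, for $1\le t\le T$,
\[
 \|\psi^T(t)-U_t\phi\|_2^2\le2\int_t^T\|\nu(q^T(s))\|_1\|U_s\phi\|_\infty\,ds\le C_\phi t^{-1/2}.
\]
Thus $\|\psi^{T'}(T)-\psi^T(T)\|_2^2\le C_\phi T^{-1/2}$ for $T'>T$. By \eqref{lip}, $\psi^T$ converges in $L^2$, uniformly in time, and the limit has the required properties.

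For general $\phi$, approximate in $H^1$ by $m$--equivariant Schwartz functions. Then pass to the limit using \eqref{back}, \eqref{lip} and weak lower semicontinuity of $E$. This proves the claim, and with it surjectivity.

\emph{Step (iii): convergence in $H^1$.} By the claim and injectivity, every solution satisfies
\[
 \|\nabla U_{-t}\psi(t)\|_2^2+\tfrac1{\sigma+1}\|q(t)\|_{2\sigma+2}^{2\sigma+2}=E[\psi_0]\le\|\nabla\psi_+\|_2^2 .
\]
Since $U_{-t}\psi(t)\rightharpoonup\psi_+$ in $H^1$, the convergence is strong and $\|q(t)\|_{2\sigma+2}\to0$.
\end{proof}

\section{Perturbations without symmetry: proof of Theorem \ref{main3}}\label{sec-pert}

Let $\psi$ be the solution with datum $\psi_0$. By \eqref{H2} and \eqref{reg}, $q(t)$ is bounded in $H^{3/2}(\S)$. By Theorem \ref{main2} and interpolation, $\|q(t)\|_\infty\to0$ as $t\to+\infty$.

Choose $\kappa>0$ with $(2\kappa)^{2\sigma}\le c_0$, where $c_0$ is given by Lemma \ref{lem-bdd}. Choose $T$ such that $\|q(t)\|_\infty\le\kappa$ for $t\ge T$. Let $B:=\kappa+\sup_t\|q(t)\|_\infty$, and divide $[0,T]$ into finitely many intervals $J$ with $B^{2\sigma}|J|^{1/6}\le c_0$. We add $[T,\infty)$ to this family.

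Let $\phi$ be the maximal solution with datum $\phi_0$, and let $\tilde q$ be its charge. Suppose that $\|\tilde q(t)-q(t)\|_\infty\le\kappa$ on an interval $[0,T']$. On the intersection of $[0,T']$ with each interval of the family, Lemma \ref{lem-bdd} applies to the pair $(\phi,\psi)$. It also applies to the pair $(\phi(\cdot+h),\phi)$, after shortening the interval by $h$. Letting $h\to0$ and iterating over the family, we obtain
\[
 \|\phi(t)-\psi(t)\|_2\le K'\ep,\qquad\|\h\phi(t)\|_2\le K'R\qquad\text{on }[0,T'],
\]
where $K'$ depends only on $\psi$ and $\sigma$.

By \eqref{holder}, if $\ep$ is small, then $\|\tilde q(t)-q(t)\|_\infty\le\kappa/2$ on $[0,T']$. The same bound holds at $t=0$ by the hypotheses on $\phi_0$. By continuity, all these estimates hold throughout the lifespan of $\phi$. Proposition \ref{prop-local} shows that $\phi$ is global.

Finally, Lemma \ref{lem-bdd} for the pair $(\phi,0)$ gives $\tilde q\in L^2([T,\infty)\times\S)$. As $\tilde q$ is bounded, $\nu(\tilde q)$ belongs to the same space, and $U_{-t}\phi(t)$ converges in $L^2$ by \eqref{duh}. It is bounded in $H^{5/4}$ by \eqref{reg}, so it converges in $H^1$. \qed

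\appendix

\section{Proof of \eqref{wkb}}\label{app}

We use a Liouville--Green approximation, and control the error with an energy identity. For $x\in\R$, let $Q(x):=\mu^2-\lambda^2e^{2x}$ and
\[
 y(x):=\tfrac{i\pi}2J_\mu\big(\lambda e^{\min\{x,0\}}\big)H^{(1)}_\mu\big(\lambda e^{\max\{x,0\}}\big).
\]
Bessel's equation and the Wronskian give $-y''+Qy=\delta_0$. By \eqref{bessel}, $y(0)=s:=s_\ell(\lambda)$. The function $y$ decays exponentially at $-\infty$, and faster than any exponential at $+\infty$. We multiply the equation by $\bar y$, integrate, and take imaginary parts. Since $\Im Q=-2k\eta e^{2x}$, we get
\begin{equation}\label{yL2}
 2k\eta\int_\R e^{2x}|y|^2\,dx=\Im s\le|s| .
\end{equation}

Let $b(x):=\sqrt{Q(x)}$ with $\Re b>0$, so that $b(0)=b_\ell$. Define
\[
 G(x):=\frac1{2\,b(0)^{1/2}b(x)^{1/2}}\exp\Big(-\operatorname{sgn}(x)\int_0^xb(t)\,dt\Big).
\]
Then $G(0)=1/(2b_\ell)$, and direct differentiation gives
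\[
 -G''+QG=\delta_0+\mathcal RG,\qquad\mathcal R:=\frac{Q''}{4Q}-\frac{5(Q')^2}{16Q^2}.
\]
From now on $|x|\le1$. There $|Q|\gtrsim k\eta$ and $|Q'|+|Q''|\lesssim k^2$, so $|\mathcal R|\lesssim k^2/\eta^2$. The identity $\Re b\,|\Im b|=k\eta e^{2x}$ shows that $k\eta/|b|\lesssim\Re b$. Therefore
\begin{equation}\label{GL2}
 k\eta\int_{-1}^1|G|^2dx\lesssim\frac1{|b_\ell|}\int_{-1}^1\Re b(x)\,\exp\Big(-2\Big|\int_0^x\Re b\Big|\Big)dx\lesssim\frac1{|b_\ell|}.
\end{equation}

Next we bound $\Re b$ from below. If $\mu\le10k$, then $|b|\lesssim k$, and so $\Re b\gtrsim\eta$. If $\mu>10k$, then $\Re Q\ge\mu^2/2$, and so $\Re b\gtrsim\mu$. In both cases $\Re b\gtrsim(k+\mu)^{1/3}$. Since $1\lesssim|b|\lesssim k+\mu$, it follows that
\[
 |G|+|G'|\lesssim(k+\mu)^{-10}\qquad\text{for }\tfrac12\le|x|\le1 .
\]

Fix $\chi\in C_0^\infty((-1,1))$ equal to one on $[-\frac12,\frac12]$. Then $(-\partial_x^2+Q)(\chi G)=\delta_0+\mathcal R_1$, where $\mathcal R_1:=\chi\mathcal RG-2\chi'G'-\chi''G$. By \eqref{GL2},
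\[
 \|\mathcal R_1\|_2\lesssim\frac{k^2}{\eta^2}(k\eta|b_\ell|)^{-1/2}+(k+\mu)^{-10}\lesssim\frac{k^2}{\eta^2}(k\eta|b_\ell|)^{-1/2}.
\]
Integrating the equation for $\chi G$ against $y$ gives $G(0)=y(0)+\int\mathcal R_1y\,dx$. By \eqref{yL2},
\[
 \Big|s-\frac1{2b_\ell}\Big|\lesssim\frac k{\eta^3}\Big(\frac{|s|}{|b_\ell|}\Big)^{1/2}.
\]
Thus $z:=2b_\ell s$ satisfies $|z-1|\lesssim k\eta^{-3}|z|^{1/2}$. Since $k\eta^{-3}\le1$, this implies first $|z|\lesssim1$ and then \eqref{wkb}. \qed

\begin{thebibliography}{99}

\bibitem{ADFT} R. Adami, G. Dell'Antonio, R. Figari, A. Teta, The Cauchy problem for the Schr\"odinger equation in dimension three with concentrated nonlinearity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 477--500.

\bibitem{AT} R. Adami, A. Teta, A class of nonlinear Schr\"odinger equations with concentrated nonlinearity, \emph{J. Funct. Anal.} 180 (2001), 148--175.

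\bibitem{BR} L. Banjai, A. Rieder, Convolution quadrature for the wave equation with a nonlinear impedance boundary condition, arXiv:1604.05212.

\bibitem{BCGS} K. Buck, A. Carballeira, J. G\'omez-Serrano, J. Shi, Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five, arXiv:2609.23685.

\bibitem{CCT} R. Carlone, M. Correggi, L. Tentarelli, Well-posedness of the two-dimensional nonlinear Schr\"odinger equation with concentrated nonlinearity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 257--294.

\bibitem{CH} X. Chen, J. Huang, Well-posedness for the cubic nonlinear Schr\"odinger equation with nonlinearity supported on a hypersurface, arXiv:2610.32180.

\bibitem{EMN} T. Erd\'elyi, A. P. Magnus, P. Nevai, Generalized Jacobi weights, Christoffel functions, and Jacobi polynomials, \emph{SIAM J. Math. Anal.} 25 (1994), 602--614.

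\bibitem{FTT} D. Finco, L. Tentarelli, A. Teta, Well-posedness of the three-dimensional NLS equation with sphere-concentrated nonlinearity, arXiv:2209.13504.

\bibitem{G} J. Galkowski, Distribution of resonances in scattering by thin barriers, arXiv:1404.3709.

\bibitem{GS} J. Galkowski, H. Smith, Restriction bounds for the free resolvent and resonances in lossy scattering, arXiv:1401.6243.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip, M. Vi\c{s}an, Scattering for the nonlinear Schr\"odinger equation with concentrated nonlinearity, arXiv:2507.14571.

\bibitem{K} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987), 113--129.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations, \emph{Invent. Math.} 227 (2022), 247--413.

\bibitem{OY} N. Okazawa, T. Yokota, Monotonicity method applied to the complex Ginzburg--Landau and related equations, \emph{J. Math. Anal. Appl.} 267 (2002), 247--263.

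\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
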